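\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GHS}{\mathbf{H}}

\begin{document}

\title[The disk complex in genus three]{The disk complex of an unstabilized genus three Heegaard splitting has the homotopy type of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a weakly reducible, unstabilized Heegaard surface of genus three in an orientable, irreducible $3$-manifold.
J.~Kim proved that $F$ is critical unless its disk complex $\D(F)$ is contractible, and determined when each alternative occurs.
We give a short proof of this theorem by showing directly that $\D(F)$ is homotopy equivalent to a graph with two vertices.
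\end{abstract}

\maketitle

\section{Introduction and Result}

All manifolds in this article are compact and orientable.
Bachman introduced \textit{critical surfaces} in \cite{Bachman2002} and \cite{Bachman2008}.
In \cite{Bachman2010} he identified them as the \textit{topologically minimal} surfaces of index two, where indices zero and one correspond to incompressible and strongly irreducible surfaces.
Higher indices do occur \cite{BachmanJohnson}, but Kim \cite{Kim1} showed that they do not occur for unstabilized genus three Heegaard surfaces in irreducible manifolds.
Our purpose is to give a short proof of his theorem.

\begin{theorem}[Kim, Theorem 1.1 of \cite{Kim1}]\label{thm-main}
Suppose that $M$ is an orientable, irreducible $3$-manifold with a genus three Heegaard splitting $(\V,\W;F)$ that is weakly reducible and unstabilized.
Consider the following condition.
\begin{enumerate}
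\item[(U)] The generalized Heegaard splittings obtained by weak reduction along the weak reducing pairs of $F$ are all isotopic in $M$, their thick levels in $\V$ are all isotopic in $\V$, and their thick levels in $\W$ are all isotopic in $\W$.
\end{enumerate}
If \textup{(U)} holds, then $\D(F)$ is contractible.
If \textup{(U)} fails, then $F$ is critical.
\end{theorem}

The original proof treats the two conclusions separately.
It obtains criticality from Bachman's distance between weak reducing pairs and an earlier criterion of Kim, and contractibility from a description of the simplices of $\D(F)$ for each shape of generalized Heegaard splitting.
Kim later divided the components of the part of $\D(F)$ joining the two sides into five types, each contractible and carrying a distinguished weak reducing pair \cite{Kim2}.
In \cite{Kim3} he generalized the theorem to higher genus by means of ten types of ``equivalent clusters''.

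We keep Kim's distinguished pairs, which we call \textit{central}, but we classify neither splittings nor clusters.
An Euler characteristic count (Lemma \ref{lem-center}) shows that each simplex with vertices on both sides lies in the star of exactly one central pair.
Since stars are cones, $\D(F)$ is homotopy equivalent to a graph with two vertices and one edge for each central pair, which accounts for both conclusions at once.
The same count, used a second time, shows that a thick level determines its central disk.
This replaces the outermost disk arguments of \cite[Lemma 3.3]{IJK} and \cite{Kim3}.

The homotopy type could also be deduced from the classification in \cite{Kim2}; what we offer is the direct argument.
That the fundamental group of $\D(F)$ is governed by the way its two sides are joined goes back to \cite[Theorem 2.5]{Bachman2010}.
Apart from elementary facts, we use only the theorems of McCullough and Waldhausen stated below, and no result of \cite{Kim1,Kim2,Kim3} is assumed.

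\section{Preliminaries}

\begin{definition}
A \textit{compression body} $C$ is a connected $3$-manifold built from some $3$-balls and a product $\Sigma\times[0,1]$ by attaching $1$-handles away from $\Sigma\times\{0\}$, where $\Sigma$ is a closed, possibly empty surface without sphere components.
We write $\partial_-C=\Sigma\times\{0\}$ and $\partial_+C=\partial C-\partial_-C$.
A \textit{compressing disk} in $C$ is a properly embedded disk whose boundary is essential in $\partial_+C$.
\end{definition}

We use the following standard facts (see \cite[Section 3.1]{SSS}).
A compression body $C$ is irreducible, so a compressing disk is determined up to isotopy by its boundary.
Cutting $C$ along disjoint compressing disks yields compression bodies.
No component of $\partial_-C$ has larger genus than $\partial_+C$.
If $\partial_+C$ is a torus and $C$ has a compressing disk, then $C$ is a solid torus.

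\begin{definition}
A \textit{Heegaard splitting} $(\V,\W;F)$ decomposes $M$ into compression bodies with $\V\cap\W=F=\partial_+\V=\partial_+\W$.
Compressing disks $V\subset\V$ and $W\subset\W$ form a \textit{weak reducing pair} if they are disjoint, and the splitting is \textit{weakly reducible} if it has such a pair.
It is \textit{stabilized} if there are compressing disks on opposite sides whose boundaries meet transversely in a single point.
\end{definition}

\begin{definition}[Bachman, \cite{Bachman2010}]
The \textit{disk complex} $\D(C)$ of a compression body has a vertex for each isotopy class of compressing disks, and a simplex for each finite set of vertices with disjoint representatives.
The complex $\D(F)$ is defined in the same way from the compressing disks on both sides of $F$.
It contains $\D(\V)$ and $\D(\W)$ as disjoint subcomplexes, and we call a simplex \textit{mixed} if it has vertices in both.
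The surface $F$ is \textit{critical} if $\D(F)$ is connected and has non-trivial fundamental group.
\end{definition}

We regard a simplex as a set of disjoint, pairwise non-isotopic disks, and we use equality of disks to mean equality of vertices.

\begin{theorem}[McCullough, Theorem 5.3 of \cite{McCullough}]\label{thm-mc}
If a compression body $C$ has a compressing disk, then $\D(C)$ is contractible.
\end{theorem}

The next statement is the usual consequence of Waldhausen's classification of the Heegaard splittings of $S^3$.

\begin{theorem}[Waldhausen, \cite{Waldhausen}; see also \cite{SSS}]\label{thm-wald}
If an essential simple closed curve in a Heegaard surface of an irreducible $3$-manifold bounds a disk on each side, then the splitting is stabilized.
\end{theorem}

For the rest of the article, $M$ and $(\V,\W;F)$ are as in Theorem \ref{thm-main}.
Every statement about $\V$ has a counterpart for $\W$, which we use without comment.

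\begin{definition}
Let $N(D)=D\times[0,1]$ be a thin product neighborhood of a compressing disk $D$ in its compression body.
To \textit{compress} along $D$ is to replace the annulus $\partial D\times[0,1]$ by the two \textit{scars} $D\times\{0,1\}$.
For a simplex $\sigma$, we write $F_\sigma$ for the result of compressing $F$ along all disks of $\sigma$.
\end{definition}

For a single disk $V\subset\V$, the surface $F_V$ consists of one genus two component $\bar F_V$, together with a torus if $V$ is separating.
Hence every $F_\sigma$ has at most one component of genus two and none of larger genus.

The first assertion of the next lemma is due to Lustig and Moriah \cite[Lemma 1.1]{LM}.
We include its proof.

\begin{lemma}\label{lem-genus-two}
Compressing $F$ along disjoint disks never produces a sphere with scars from both $\V$ and $\W$.
Consequently, if a compressing disk $W\subset\W$ misses a simplex $\sigma$ of $\D(\V)$, then $\partial W$ is an essential curve in a genus two component of $F_\sigma$.
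\end{lemma}

\begin{proof}
On such a sphere, choose a simple closed curve $c\subset F$ separating the scars in $\V$ from the scars in $\W$.
The two halves of the sphere, with their interiors pushed off $F$, are disks in $\V$ and $\W$ bounded by $c$.
A disk in $F$ bounded by $c$ would contain the boundary of a scar, which is essential in $F$.
So $c$ is essential, contrary to Theorem \ref{thm-wald}.

Now let $S$ be the component of $F_\sigma$ containing $\partial W$.
It contains a scar, as $F$ is connected.
A disk in $S$ bounded by $\partial W$ would also contain a scar, as $\partial W$ is essential in $F$, and compressing along $W$ would turn it into a forbidden sphere.
Thus $\partial W$ is essential in $S$, and $S$ is not a sphere.
If $S$ were a torus, compressing it along $W$ would again give a forbidden sphere.
\end{proof}

\begin{definition}[Bachman, Section 5 of \cite{Bachman2008}, in the form used in \cite{Kim1,Kim3}]\label{def-wr}
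Let $(V,W)$ be a weak reducing pair.
Take as \textit{thick levels} the components of $F_V$ and $F_W$, pushed slightly into the pieces of $\V-N(V)$ and $\W-N(W)$ that they bound.
Take as \textit{inner thin levels} the components of $F_{\{V,W\}}$; the remaining thin levels are the components of $\partial M$.
Then delete a thick level and an inner thin level whenever they cobound a product containing no other level.
The resulting system of surfaces, with the transverse orientations inherited from $F$, is the \textit{generalized Heegaard splitting $\GHS(V,W)$ obtained by weak reduction} along $(V,W)$.
\end{definition}

The curves $\partial V$ and $\partial W$ are not isotopic, by Theorem \ref{thm-wald}.
So the edge $\{V,W\}$ of $\D(F)$ determines $V\cup W$, and hence $\GHS(V,W)$, up to an isotopy of $M$ preserving $F$.

Let $X_V$ be the closure of the component of $\V-N(V)$ with $\partial_+X_V=\bar F_V$.
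Let $G_V$ be the pushed-in copy of $\bar F_V$, that is, the inner boundary of a collar of $\bar F_V$ in $X_V$.
By Lemma \ref{lem-genus-two}, $\partial W$ is essential in $\bar F_V$, so all components of $F_{\{V,W\}}$ are tori, and $G_V$ and $G_W$ are not deleted.
A torus component of $F_V$ or $F_W$ misses the other disk, by the same lemma, so it is an inner thin level and is deleted together with its pushed-in copy.
Therefore:
\begin{enumerate}
\item[$(\ast)$] The thick levels of $\GHS(V,W)$ are $G_V$ and $G_W$.
Its inner thin levels are those components of $\bar F_V$ compressed along $W$ that contain a scar of $V$.
\end{enumerate}

\section{The proof of Theorem \ref{thm-main}}

The following notion is Kim's; see \cite[Definition 3.3]{Kim2}.

\begin{definition}
If a compressing disk $V$ cuts off a solid torus from $\V$, its \textit{center} $\hat V$ is a meridian disk of that solid torus missing the scar of $V$.
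Otherwise we put $\hat V=V$.
A weak reducing pair, or the corresponding edge of $\D(F)$, is \textit{central} if each of its disks is its own center.
\end{definition}

The center is well defined as a vertex, since a non-separating curve in a one-holed torus is determined up to isotopy by its homology class.
A non-separating disk is its own center, so every center is its own center.

The next lemma is the count on which everything depends.
Together with Lemma \ref{lem-genus-two}, it recovers the description of three disjoint disks in \cite[Lemma 2.9]{Kim1}.
It does not mention $\W$, which is why we can apply it again in Lemma \ref{lem-thick}.

\begin{lemma}\label{lem-center}
Let $\sigma$ be a simplex of $\D(\V)$ such that $F_\sigma$ has a genus two component $S$.
Then all disks of $\sigma$ have the same center.
This center either belongs to $\sigma$ or can be chosen to miss $\sigma$ and $S$.
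\end{lemma}

\begin{proof}
Cut $F$ along the boundaries of the disks of $\sigma$.
The pieces have negative Euler characteristics with sum $-4$.
The piece $P$ corresponding to $S$ has $\chi(P)=-2-b$, where $b\geq1$ is its number of boundary circles.
So $b$ is $1$ or $2$.

If $b=2$, then $P$ is the only piece and $\sigma$ is a single non-separating disk, which is its own center.

If $b=1$, then $\partial P$ comes from a separating disk $V\in\sigma$, and the other side of $\partial V$ is a one-holed torus $T$.
Any other disk $V'\in\sigma$ has essential, non-peripheral boundary in $T$, so it is non-separating and compresses the genus one piece of $\V$ cut off by $V$.
That piece is then a solid torus, and $V'=\hat V$.
Thus $\sigma$ is $\{V\}$ or $\{V,\hat V\}$.
Finally, if $\hat V\neq V$, then $\hat V$ lies in the solid torus, away from $V$ and $S$.
\end{proof}

By the \textit{star} of an edge $e$ we mean the union of all closed simplices containing $e$.

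\begin{lemma}\label{lem-star}
Every mixed simplex lies in the star of exactly one central edge, namely the edge spanned by the centers of its disks.
\end{lemma}

\begin{proof}
Write the simplex as $\sigma\cup\tau$ with $\sigma\subset\D(\V)$ and $\tau\subset\D(\W)$.
By Lemma \ref{lem-genus-two}, $F_\sigma$ has a genus two component, which contains the boundaries of all disks of $\tau$.
By Lemma \ref{lem-center}, the disks of $\sigma$ have a common center $V$, and $\sigma\cup\{V\}\cup\tau$ is a simplex.
Apply the same argument to this simplex with the two sides exchanged.
It shows that the disks of $\tau$ have a common center $W$, and that $\sigma\cup\tau\cup\{V,W\}$ is a simplex.

If $\sigma\cup\tau\cup\{V',W'\}$ is a simplex for some central pair $(V',W')$, then its disks in $\V$ also have a common center.
Hence $V'=V$, and likewise $W'=W$.
\end{proof}

\begin{lemma}\label{lem-graph}
The complex $\D(F)$ is homotopy equivalent to the graph having two vertices, joined by one edge for each central edge of $\D(F)$.
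\end{lemma}

\begin{proof}
Let $e=\{V,W\}$ be a central edge and $K_e$ its star.
Then $K_e$ is a cone, and $K_e\cap\D(\V)$ and $K_e\cap\D(\W)$ are disjoint cones with apexes $V$ and $W$.
So both $K_e$ and its subcomplex
\[
L_e=(K_e\cap\D(\V))\cup e\cup(K_e\cap\D(\W))
\]
are contractible.
A contractible CW complex strongly deformation retracts onto any contractible subcomplex \cite[Theorem 4.5]{Hatcher}; choose such a retraction of $K_e$ onto $L_e$.

By Lemma \ref{lem-star}, the stars $K_e$ contain all mixed simplices, and two different stars meet only in $\D(\V)\cup\D(\W)$, where the retractions are stationary.
The retractions therefore combine to a deformation retraction of $\D(F)$ onto
\[
\D(\V)\cup\D(\W)\cup\bigcup_{e\text{ central}}e .
\]
By Theorem \ref{thm-mc}, collapsing $\D(\V)$ and $\D(\W)$ to two points is a homotopy equivalence \cite[Proposition 0.17]{Hatcher}.
The quotient is the required graph.
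\end{proof}

It remains to show that (U) holds exactly when there is only one central edge.
The next two lemmas give the two directions.
The first corresponds to \cite[Lemma 2.17]{Kim1}.

\begin{lemma}\label{lem-isotopy}
If $(V,W)$ is a weak reducing pair, then $\GHS(\hat V,\hat W)$ is isotopic to $\GHS(V,W)$ by an isotopy during which the two thick levels stay in $\V$ and $\W$ respectively.
\end{lemma}

\begin{proof}
The set $\{V,W,\hat V,\hat W\}$ is a simplex by Lemma \ref{lem-star}, so we may change one disk at a time.
By symmetry it suffices to compare $\GHS(\hat V,W)$ with $\GHS(V,W)$ when $V$ cuts off a solid torus.

Let $B$ be the union of $N(V)$ and this solid torus cut open along $\hat V$.
Then $B$ is a ball meeting $X_V$ in a scar of $V$, and $X_{\hat V}=X_V\cup B$.
It contains both scars of $\hat V$, and it misses $N(W)\cup G_W$ because $\partial W\subset\bar F_V$.
Shrink $B$ into $X_V$ by an isotopy $h_t$ of $M$ supported in a thin regular neighborhood of $B$, so that $h_t(X_{\hat V})\subset X_{\hat V}$ for all $t$ and $h_1(X_{\hat V})=X_V$.

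This isotopy fixes $N(W)$ and $G_W$.
The map $h_1$ takes $\bar F_{\hat V}$ to $\bar F_V$.
After both surfaces are compressed along $W$, it takes the component meeting $B$ to the component meeting $B$, and by $(\ast)$ these are the inner thin levels.
It also takes a collar of $\bar F_{\hat V}$ in $X_{\hat V}$ to a collar of $\bar F_V$ in $X_V$.
After a further isotopy supported in the interior of $X_V$, we thus have $h_1(G_{\hat V})=G_V$.
This thick level remains in $X_{\hat V}\subset\V$ throughout.
\end{proof}

\begin{lemma}\label{lem-thick}
Let $V$ and $V'$ be compressing disks in $\V$.
If $G_V$ and $G_{V'}$ are isotopic in $\V$, then $V$ and $V'$ have the same center.
\end{lemma}

\begin{proof}
Extend the isotopy to an ambient isotopy of $\V$ fixing $\partial\V$, and move $V'$ by it.
We may then assume that both $V$ and $V'$ miss $G_V$.
So both lie in $C$, the closure of the component of $\V-G_V$ containing $F$.
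This manifold consists of the collar between $G_V$ and $\bar F_V$, the $1$-handle $N(V)$ and, if $V$ is separating, the genus one compression body cut off by $V$.
Hence $C$ is a compression body with $\partial_+C=F$ and $G_V\subset\partial_-C$.

Let $\sigma$ be any simplex of $\D(C)$, and cut $C$ along it.
The piece containing $G_V$ is a compression body whose positive boundary is a component of $F_\sigma$ of genus at least two, and hence exactly two.
By Lemma \ref{lem-center}, the disks of $\sigma$, regarded as disks in $\V$, have the same center.
Since $\D(C)$ is connected by Theorem \ref{thm-mc}, all compressing disks in $C$ have the same center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $n\leq\infty$ be the number of central edges of $\D(F)$.
Since $F$ is weakly reducible, Lemma \ref{lem-star} gives $n\geq1$.
If $n=1$, then (U) holds by Lemma \ref{lem-isotopy}.
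Conversely, if (U) holds, then $(\ast)$ and Lemma \ref{lem-thick}, applied on both sides of $F$, show that any two central edges coincide.
Thus (U) is equivalent to $n=1$.

By Lemma \ref{lem-graph}, $\D(F)$ is homotopy equivalent to a wedge of $n-1$ circles.
If (U) holds, it is contractible.
If (U) fails, it is connected and its fundamental group is free of positive rank, so $F$ is critical.
\end{proof}

\end{document}
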